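\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ch}{\operatorname{ch}}

\title[Symplectic rigidity of isotropic Grassmannians]{Symplectic rigidity of odd symplectic Grassmannians\\ and other isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a symplectic or odd symplectic Grassmannian of $k$-planes in $\CC^N$, where $2\le k<N/2$. We show that a complex submanifold of a projective space which is symplectomorphic to $S$ is biholomorphic to $S$. The same holds for orthogonal Grassmannians with $N\ge 2k+4$ and $N\ne 3k+1$. Outside an explicit band of values of $N/k$, the conclusion holds for every compact K\"ahler manifold in the symplectic deformation class of $S$.
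\end{abstract}

\maketitle

\section{Introduction}

Let $G/P$ be a rational homogeneous manifold of Picard number one. Apart from linear spaces, its smooth Schubert varieties are determined by their homology classes. The last cases were settled by Hong and Kwon.

\begin{theorem}[\cite{HoM}, \cite{HK}]\label{known}
Let $S$ be a non-linear smooth Schubert variety of $G/P$. Then every subvariety homologous to $S$ is a translate of $S$ by an automorphism of $G/P$. Moreover, $S$ is a homogeneous manifold, an odd symplectic Grassmannian, or the horospherical variety $(B_3,\alpha_2,\alpha_3)$.
\end{theorem}

This statement depends on the ambient manifold. One would like to know whether the complex structure of $S$ is determined by data of a topological nature on $S$ alone. For projective spaces and quadrics this is the subject of theorems of Hirzebruch--Kodaira and Brieskorn (\cite{HiK}, \cite{Br}), and a few more cases follow from the classification of Fano manifolds of large index. In general, the main result is rigidity under K\"ahler deformation. It is due to Hwang and Mok for rational homogeneous manifolds (\cite{HM98}, \cite{HM02}, \cite{HM05}), with one exception found in \cite{PP}, and to Hwang and Li for odd symplectic Grassmannians (\cite{HL}). There the unknown manifold is given as a limit of copies of $S$.

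In this paper no holomorphic family is given. Two compact K\"ahler manifolds are \emph{symplectically deformation equivalent} if, after a diffeomorphism, their K\"ahler forms are joined by a path of symplectic forms. Starr proved that a K\"ahler manifold which is symplectically deformation equivalent to a rational homogeneous manifold is rationally connected, and he studied the rational surfaces on it (\cite{St}). We determine the manifold itself when the model is an isotropic Grassmannian.

Let $\omega$ be a skew form of maximal rank and let $q$ be a non-degenerate quadratic form on $\CC^N$. Denote by $Gr_\omega(k,N)$ and $Gr_q(k,N)$ the varieties of isotropic $k$-planes. For odd $N$ the first one is an odd symplectic Grassmannian, so this family contains all but one of the non-homogeneous varieties in Theorem \ref{known}. The models $S$ below have $b_2=1$. Hence a K\"ahler manifold $X$ which is symplectically deformation equivalent to $S$ is a Fano manifold of Picard number one. We write $H$ for the ample generator of its Picard group.

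\begin{theorem}\label{main C}
Let $S=Gr_\omega(k,N)$ with $2\le k<N/2$, and let $X$ be a compact K\"ahler manifold which is symplectically deformation equivalent to $S$.
\begin{enumerate}
\item If $H$ is very ample, then $X$ is biholomorphic to $S$.
\item If $N\ge 3k$, or $N=3k-2$, or $2N<5k-3$, then $X$ is biholomorphic to $S$ without any assumption on $H$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main BD}
Let $S=Gr_q(k,N)$ with $k\ge2$ and $N\ge 2k+4$, and let $X$ be a compact K\"ahler manifold which is symplectically deformation equivalent to $S$.
\begin{enumerate}
\item If $H$ is very ample and $N\neq 3k+1$, then $X$ is biholomorphic to $S$.
\item If $N\le 3k$, or $N=3k+2$, or $N\ge 4k+4$, then $X$ is biholomorphic to $S$ without any assumption on $H$.
\end{enumerate}
\end{theorem}

In particular, there is a counterpart of Theorem \ref{known} in projective space.

\begin{corollary}\label{cor}
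Let $S$ be as in Theorem \ref{main C}, or as in Theorem \ref{main BD} with $N\ne 3k+1$, and give it the Fubini--Study form of the Pl\"ucker embedding. If a compact complex submanifold of a projective space, with its Fubini--Study form, is symplectomorphic to $S$, then it is the image of $S$ under a linear map.
\end{corollary}

Both theorems are deduced from the following one, which has no exceptional values of $N$. By a \emph{line} on $X$ we mean a rational curve of $H$-degree one.

\begin{theorem}\label{main connected}
Let $S$ and $X$ be as in Theorem \ref{main C} or Theorem \ref{main BD}. If the space of lines through a general point of $X$ is connected, then $X$ is biholomorphic to $S$.
\end{theorem}

The space of lines is connected when $X$ is a smooth projective limit of copies of $S$. So Theorem \ref{main connected} contains the rigidity of these manifolds under K\"ahler deformation.

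Theorem \ref{main BD} fails for $Gr_q(2,7)$, where $N=2k+3$, by \cite{PP}. We have not been able to remove very ampleness in the remaining cases or to treat $Gr_q(k,3k+1)$. Exceptional groups are not considered here.

The use of Gromov--Witten invariants to compute intersection numbers on the space of minimal rational curves through a point is taken from \cite{St}, which builds on work of Koll\'ar and Ruan. The last step of our proof is the recognition theorem of Hong--Hwang and Hwang--Li. Our contribution is to recover the variety of minimal rational tangents from these numbers. There are two difficulties. The numbers are only sums over the connected components of the space of lines, and the tangent map need not be an immersion.

Section 2 collects the facts we need on lines and extremal rays. Theorem \ref{main connected} is proved in Section 3. In Section 4 we prove connectedness when the variety of minimal rational tangents of $S$ is dual defective. Section 5 treats the other cases and completes the proofs.

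\section{Preliminaries}

\subsection{Isotropic Grassmannians}

For $a,b\ge1$ let $Y(a,b)$ be the scroll $\PP(\cO(2)\oplus\cO(1)^a)$ over $\PP^b$, embedded by its tautological line bundle. It is the blow-up of $\PP^{a+b}$ along $\PP^{a-1}$. The variety $Y$ of minimal rational tangents of $S$ at a general point, and the dimension $n$ of $S$, are as follows (see \cite{HM02}, \cite{HL}).

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$S$ & $a$ & $b$ & $Y$ & $n$\\ \hline
$Gr_\omega(k,N)$ & $N-2k$ & $k-1$ & $Y(a,b)$ & $a(b+1)+\binom{b+2}2$\\ \hline
$Gr_q(k,N)$ & $k-1$ & $N-2k-2$ & $\PP^a\times Q^b$ & $(a+1)(b+2)+\binom{a+1}2$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent We speak of the symplectic case and the orthogonal case. In the latter, $b\ge2$ and $Y$ has its Segre embedding. Put $p=a+b$. The index of $S$ is $p+2$.

In both cases $Y$ is a $\PP^a$-bundle, over $\PP^b$ or over $Q^b$. Let $\psi$ be the hyperplane class of $Y$, let $\eta$ be the hyperplane class of the base, and put $\xi=\psi-\eta$. The class $\xi$ defines the blow-down to $\PP^p$ in the symplectic case and the projection to $\PP^a$ in the orthogonal case. We have
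\begin{equation}\label{degree}
\deg Y(a,b)=\sum_{j\le b}\binom pj,\qquad \deg(\PP^a\times Q^b)=2\binom pb .
\end{equation}
If $p/2<t<p$, then $\deg Y(p-t,t)>2\binom p{\lfloor p/2\rfloor}$. Thus for such $t$ the equality $\deg Y(p-t,t)=\deg Y$ holds only in the symplectic case with $t=b$.

\subsection{Varieties of minimal rational tangents}

From now on $X$ is symplectically deformation equivalent to $S$. We identify their cohomology rings, and this identifies their Chern classes.

Fix a general point $x\in X$, and let $\cK$ be the space of all lines through $x$. These lines are free, so $\cK$ is smooth and projective of pure dimension $p$. They are smooth at $x$, and the tangent map $\tau:\cK\to\PP(T_xX)$ is finite (\cite[Theorems 3.3 and 3.4]{Ke}). So $\psi=\tau^*\cO(1)$ is ample and globally generated. Let $\pi:U\to\cK$ be the universal $\PP^1$-bundle, let $e:U\to X$ be the evaluation map, and let $\sigma$ be the section contracted to $x$. Then $e^*H=\sigma+\pi^*\psi$. For $\gamma\in H^*(X)$ put $\kappa(\gamma)=\pi_*e^*\gamma$, so that $\kappa(H^2)=\psi$.

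\begin{proposition}\label{numbers}
There are classes $\xi,\eta\in H^2(\cK,\mathbb Z)$ with the following properties.
\begin{enumerate}
\item $\psi=\xi+\eta$ and $-K_{\cK}=(a+1)\xi+b\eta$ in $H^2(\cK,\mathbb Q)$.
\item Every polynomial in $\xi$, $\eta$ and the Chern classes has the same integral over $\cK$ as over $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since all lines through $x$ are free, $\int_\cK\kappa(\gamma_1)\cdots\kappa(\gamma_s)$ is the genus zero Gromov--Witten invariant $\langle pt,\gamma_1,\dots,\gamma_s\rangle$ of degree one. It is an invariant of the symplectic deformation class (\cite{LT}). By Grothendieck--Riemann--Roch, $\ch(T\cK)$ is a universal polynomial in $\psi$ and the classes $\kappa(\ch_jTX)$, and
\[c_1(\cK)=\kappa(\ch_2TX)+\tfrac p2\psi\]
(\cite[Proposition 1.3]{AC}). Let $c_2$ be the second Chern class of the tautological bundle $R$ of $S$. As $S$ is the zero locus of a section of $\wedge^2R^*$ or $S^2R^*$ on the Grassmannian,
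\[2\ch_2TS=(N-3k\pm2)(H^2-2c_2)+H^2,\]
with the upper sign in the symplectic case. Put $\eta=\kappa(c_2)$ in the symplectic case and $\xi=\kappa(c_2)$ in the orthogonal case, and define the other class by $\psi=\xi+\eta$. This gives (1).

For $X=S$, a line through $x$ determines a hyperplane of $R_x$, that is, a point of $\PP^{k-1}$. If $h$ is the hyperplane class of this $\PP^{k-1}$, then $c(e^*R^*)=1+e^*H/(1-h)$. Hence $\kappa(c_2)=h$, and the classes just defined agree with those of Section 2.1. This gives (2).
\end{proof}

In particular $\cK\neq\emptyset$ and $\chi(\cO_\cK)=1$. We will use (1) in the forms
\begin{equation}\label{adjoint}
K_\cK+(a+1)\psi\equiv(a+1-b)\eta,\qquad K_\cK+b\psi\equiv(b-a-1)\xi .
\end{equation}
They show that $\xi$ and $\eta$ are classes of line bundles if $b\ne a+1$. If $b=a+1$, this is true because each component of $\cK$ is Fano.

We call a connected component $\cK'$ of $\cK$ \emph{invariant} if it is fixed by the monodromy as $x$ varies. Then $\tau(\cK')$ is the variety of minimal rational tangents of one family of lines.

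\begin{proposition}[\cite{HM98}, \cite{HM02}; see {\cite[Section 2]{Hw}}]\label{distribution}
Let $\cK'$ be invariant, and let $D$ be the distribution spanned by the varieties $\tau(\cK')$. Then $D$ generates $TX$ under Lie brackets. The bracket $\wedge^2D_x\to T_xX/D_x$ vanishes on the tangent lines of $\tau(\cK')$.
\end{proposition}

\begin{theorem}[\cite{HH}, \cite{HL}]\label{recognition}
If $\cK'$ is invariant and $\tau(\cK')\subset\PP(T_xX)$ is projectively equivalent to the variety of minimal rational tangents of $S$, then $X$ is biholomorphic to $S$.
\end{theorem}

\subsection{Extremal rays}

Let $V$ be a connected projective manifold of dimension $p$ with an ample line bundle $\psi$. A line of $V$ is a rational curve of $\psi$-degree one. Extremal rays are $K_V$-negative, and $l(R)$ is the length of $R$. We use the following facts.

\begin{enumerate}
\item[(R1)] Let $F$ be a component of a non-trivial fiber of the contraction of $R$. Then $\dim F\ge l(R)-1$. If $R$ is birational, then $\dim F\ge l(R)$, with equality only if $R$ is divisorial (\cite{W1}).

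\item[(R2)] Let $\ell$ be a line and put $s=-K_V\cdot\ell$. Let $F$ be a subvariety of the locus swept out by the deformations of $\ell$, and let $F^+$ be the union of the deformations meeting $F$. Every curve in $F^+$ is numerically $uC+v\ell$, where $C$ is an effective cycle in $F$ and $u\ge0$. If $\ell$ is numerically independent of the curves in $F$, then $\dim F^+\ge\dim F+s-1$ (\cite[Section 5]{ACO}).

\item[(R3)] Suppose that the deformations of $\ell$ cover $V$ and that $\ell\notin R$. By (R1) and (R2), $l(R)\le p+2-s$, and $l(R)\le p+1-s$ if $R$ is birational. Hence $K_V+s\psi$ is nef if $2s\ge p+2$ (cf.\ \cite{BSW}).

\item[(R4)] Let $V\not\cong\PP^p$. Then extremal rays have length at most $p$, and locally unsplit covering families of rational curves have anticanonical degree at most $p$ (\cite{CMS}).

\item[(R5)] Let $A$ be a nef divisor and let $\Gamma$ be an irreducible curve with $K_V\cdot\Gamma<0$. Through each point of $\Gamma$ there is a rational curve $C$ with $A\cdot C\le(p+1)\,A\cdot\Gamma/(-K_V\cdot\Gamma)$ (\cite[Theorem 1.1]{JLR}).

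\item[(R6)] Let $\theta$ be a nef line bundle with $K_V+t\psi\equiv\delta\theta$, where $t$ and $\delta$ are positive integers. Then $\theta$ is the pull-back of an ample line bundle under a contraction $\varphi:V\to B$, and $\chi(V,j\theta)=\chi(B,j\theta)$. If $\dim B<p$, the general fiber has dimension at least $t-1$. By the Kobayashi--Ochiai theorem it is $(\PP^{t-1},\cO(1))$ in dimension $t-1$ and a quadric in dimension $t$.

\item[(R7)] Let $\varphi:V\to B$ be a fibration over a normal variety with general fiber $(\PP^a,\cO(1))$. Outside a subset of codimension two in $B$, it is the projective bundle of $\cE=\varphi_*\psi$ (\cite[Lemma 2.12]{F2}). There, $K_V+(a+1)\psi=\varphi^*(K_B+\det\cE)$.
\end{enumerate}

The degree $d$ and the sectional genus $g$ of a normal polarized variety $(B,\theta)$ of dimension $r$ are given by
\[\chi(B,j\theta)=d\binom{j+r-1}{r}+(1-g)\binom{j+r-2}{r-1}+\cdots .\]
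One has $g\ge0$, and $g=0$ implies that the $\Delta$-genus is zero (\cite{Hor}). So if $g=0$ and $d\le2$, then $B$ is $\PP^r$ or a quadric (\cite{F3}).

\begin{lemma}\label{genus}
Let $\theta\in\{\xi,\eta\}$ satisfy the hypothesis of {\rm(R6)} on every component of $\cK$, and let $B_i$ be the images of the components. Let $B_0$ be the projective space or quadric onto which $\theta$ maps $Y$, and put $r=\dim B_0$. Assume that only one $B_i$ has dimension $r$ and none has dimension $r-1$. Then $\cK$ is connected. Its image is $\PP^r$ if $B_0=\PP^r$, and a normal quadric otherwise.
\end{lemma}

\begin{proof}
By Proposition \ref{numbers}, the Hilbert polynomials of the $B_i$ add up to that of $B_0$. So the $r$-dimensional one has the degree of $B_0$ and sectional genus zero. It is therefore as stated and has the Hilbert polynomial of $B_0$. The remaining Hilbert polynomials have positive leading coefficients and sum zero, so there are none.
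\end{proof}

\section{Connected case}

\begin{lemma}\label{slope}
Let $(V,\psi)$ be as in Section 2.3, with $V\not\cong\PP^p$. Assume that
\[\mu:=\frac{-K_V\cdot\psi^{p-1}}{\psi^p}\ \ge\ \frac{2p+1}4 .\]
Let $t$ be the least number such that $K_V+t\psi$ is nef. Then $t=-K_V\cdot C_0$ for a line $C_0$, and $2t\ge p+1$. Moreover, either $(K_V+t\psi)^p=0$, or $(V,\psi)\cong Y(p-t,t)$.
\end{lemma}

\begin{proof}
Put $A=K_V+t\psi$. From $A\cdot\psi^{p-1}\ge0$ we get $t\ge\mu$. Take an extremal ray $R$ with $A\cdot R=0$ and a rational curve $C_0$ computing its length. By (R4), $t\,\psi\cdot C_0=l(R)\le p$. So $C_0$ is a line and $t=l(R)$ is an integer, whence $2t\ge p+1$. If $R$ is of fiber type, then $A^p=0$. Assume that $R$ is birational.

Apply (R5) to a complete intersection curve through a very general point. We obtain a rational curve $C$ through this point with
\[A\cdot C\le(p+1)\Bigl(\frac t\mu-1\Bigr)\le 2t+\frac{2t}{2p+1}-(p+1)<2t-p .\]
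Among the rational curves through this point with $A\cdot C<2t-p$, choose one of least $\psi$-degree. Since $A$ is nef, its family is locally unsplit. Thus $s=-K_V\cdot C\le p$ by (R4), and $t\,\psi\cdot C=A\cdot C+s<2t$. So $C$ is a line, and $s=t-A\cdot C\ge p+1-t$.

The deformations of $C$ cover $V$, so $C\notin R$. Let $F$ be a component of a non-trivial fiber of $R$. By (R1) and (R2),
\[t\le\dim F\le p+1-s\le t .\]
Hence $R$ is divisorial, $s=p+1-t$ and $F^+=V$. Every curve of $V$ is then numerically $uC_0+vC$ with $u\ge0$. Also $v\ge0$, since $R$ is extremal and $C\notin R$. Thus $V$ is a Fano manifold of Picard number two. Its pseudoindex is $s$, because $-K_V-s\psi$ is nef.

By \cite[Theorem 1.1]{AO}, a Fano manifold of pseudoindex $s$ with a divisorial ray of length $p+1-s$ is the blow-up of $\PP^p$ along a linear subspace. The center has dimension $p-t-1$, and $\psi$ has degree one on a curve in each ray. So $(V,\psi)\cong Y(p-t,t)$.
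\end{proof}

The variety $Y$ satisfies the hypothesis of the lemma. In the orthogonal case,
\[\mu=\frac{a(a+1)+b^2}{p}=\frac{p+1}2+\frac{(a-b)(a-b+1)}{2p}\ge\frac{p+1}2 .\]
In the symplectic case, $-2K_Y=(p+1)\psi-(b-a-1)E$, where the exceptional divisor $E$ has degree $\binom{p-1}b$. So $\mu\ge\frac{p+1}2$ if $b\le a+1$. If $b>a+1$, then \eqref{degree} gives
\[\psi^p\ge2\sum_{j=a-1}^{b-1}\binom{p-1}j\ge2(b-a+1)\binom{p-1}b,\]
and hence $\mu\ge\frac{p+1}2-\frac14$.

\begin{lemma}\label{conic}
Let $\cK'$ be an invariant component of $\cK$. Assume that there is a morphism $\varphi:\cK'\to\PP^b$ with general fiber $(\PP^a,\cO(1))$ such that $K_{\cK'}+(a+1)\psi\equiv\varphi^*\cO(a+1-b)$. Then $n\le a(b+1)+\binom{b+2}2$. If equality holds, $\tau(\cK')$ is projectively equivalent to $Y(a,b)$.
\end{lemma}

\begin{proof}
By (R7), the restriction of $\varphi_*\psi$ to a general line is ample of rank $a+1$ and degree $a+2$. So it is $\cO(2)\oplus\cO(1)^a$. Therefore two general points of $\cK'$ lie on a rational curve of degree two. Its image under $\tau$ is a line or a conic, and the tangent lines of a conic span the exterior square of its plane. It follows that the tangent lines of $\tau(\cK')$ span $\wedge^2D_x$. By Proposition \ref{distribution}, $D=TX$. Thus $T^*_xX$ injects into $H^0(\cK',\psi)$.

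Let $\cK_1\subset\dots\subset\cK_b=\cK'$ be the preimages of a general flag $\PP^1\subset\dots\subset\PP^b$. For $j\ge0$ put $u(i,j)=h^0(\cK_i,\psi\otimes\varphi^*\cO(-j))$. This number vanishes for large $j$, and restriction of sections gives
\[u(i,j)\le u(i,j+1)+u(i-1,j)\qquad(i\ge2).\]
For $Y(a,b)$ these are equalities, and the numbers $u(1,j)$ are the same. Hence
\[n\le u(b,0)\le h^0(Y(a,b),\cO(1))=a(b+1)+\binom{b+2}2 .\]
If equality holds, all the restriction maps are surjective. The splitting over $\PP^1$ then extends to a generic isomorphism $\cO(2)\oplus\cO(1)^a\to\varphi_*\psi$. This defines a birational map from $\cK'$ to $Y(a,b)$ which identifies $H^0(Y(a,b),\cO(1))$ with $H^0(\cK',\psi)=T_x^*X$.
\end{proof}

For a polarized manifold $(V,\psi)$ of dimension $b+1$ put
\[\disc(V)=(b+2)\psi^{b+1}-(2b+2)\bigl(\chi(\psi)-(b+2)\chi(\cO_V)\bigr).\]

\begin{lemma}\label{quadric}
Assume that $\psi$ is globally generated. Let $\varphi:V\to L$ be a fibration over a smooth curve, with general fiber $(Q^b,\cO(1))$ and with $-K_V$ relatively ample. Then $\disc(V)\ge0$. If $L=\PP^1$ and $\psi^{b+1}$ and $\chi(\psi)$ are the same as for $\PP^1\times Q^b$, then $(V,\psi)\cong(\PP^1\times Q^b,\cO(1,1))$.
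\end{lemma}

\begin{proof}
The bundle $\cE=\varphi_*\psi$ has rank $b+2$. By relative Kodaira vanishing its degree is $\epsilon=\chi(\psi)-(b+2)\chi(\cO_V)$. The map $V\to\PP(\cE)$ is finite and birational onto a divisor. This divisor is defined by a quadratic form on $\cE^*$ with values in a line bundle of some degree $\beta$, and $\psi^{b+1}=2\epsilon+\beta$. The discriminant of the form is not identically zero and has degree $2\epsilon+(b+2)\beta=\disc(V)$. This proves the first statement.

Under the further hypotheses, $\epsilon=b+2$, $\beta=-2$ and $\disc(V)=0$. So the divisor is a smooth quadric bundle, and it is isomorphic to $V$. A summand $\cO(j)$ of $\cE$ with $j\le0$ would give a section of $\PP(\cE)$ on which the equation has degree $2j-2<0$. This section would be a curve in $V$ of $\psi$-degree $j\le 0$, which is impossible. Hence $\cE=\cO(1)^{b+2}$, and the form is constant.
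\end{proof}

\begin{proposition}\label{identify}
Assume that $\cK$ is connected. In the symplectic case $\cK$ satisfies the hypothesis of Lemma \ref{conic}. In the orthogonal case $(\cK,\psi)\cong(Y,\psi)$.
\end{proposition}

\begin{proof}
By Proposition \ref{numbers}, $\xi$ and $\eta$ are numerically independent, so the Picard number of $\cK$ is at least two. If $(\cK,\psi)\cong Y(p-t,t)$ with $t>p/2$, we are done by the remark after \eqref{degree}. Assume that this does not happen.

Suppose first that $b=a+1$. Then $\cK$ is a Fano manifold of dimension $2b-1$ with $-K_\cK=b\psi$. By \cite{W2} it is $Y(a,b)$, $\PP^a\times Q^b$ or $\PP(T\PP^b)$. The last two have degree $2\binom pb$, so we are in the orthogonal case. If $\cK=\PP(T\PP^b)$, then $\xi$ and $\eta$ generate its rational cohomology, and Proposition \ref{numbers} gives $\xi^b=0$. But the only relation of degree $b$ between the two hyperplane classes $h_1,h_2$ of $\PP(T\PP^b)$ is $\sum(-1)^ih_1^ih_2^{b-i}$, which is not a power of a linear form. So $\cK=Y$.

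Now let $b\ne a+1$, and apply Lemma \ref{slope}. We have $(K_\cK+t\psi)^p=0$. On $Y$ the class $K_Y+t\psi$ is ample for $t>\max(a+1,b)$, so $t\le\max(a+1,b)$. Also $2t\ge(a+1)+b$, and $t\equiv b$ modulo $b-a-1$ by \eqref{adjoint}. Hence $t=\max(a+1,b)$.

\medskip\noindent{\bf Case 1.} Let $b\le a$. Then $\eta$ is nef. By Lemma \ref{genus} and (R6), it defines a morphism $\varphi:\cK\to B$ with general fiber $\PP^a$. In the symplectic case $B=\PP^b$ and we are done. In the orthogonal case $B$ is a normal quadric.

The contraction $\varphi$ is elementary. Indeed, a second contracted ray would be birational of length at least $a+1$, whereas (R3) bounds its length by $b$. It follows that $B$ is locally factorial, because the preimage of a Weil divisor has degree zero on the ray and so descends to a Cartier divisor. Thus $B$ is smooth or has rank at least five. Its smooth locus is homogeneous, so a general line $L\subset B$ lies in the open set of (R7). There $\cE|_L$ is ample of rank $a+1$ and degree $a+1$. Hence $\varphi^{-1}(L)=L\times\PP^a$, with $\psi=\cO(1,1)$.

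\medskip\noindent{\bf Case 2.} Let $b\ge a+2$. Then $\xi$ is nef and $\xi^p=0$, so we are in the orthogonal case. By Lemma \ref{genus} and (R6), $\xi$ defines a morphism $\varphi:\cK\to B=\PP^a$ with general fiber $Q^b$. The preimage of a general line $L$ is a smooth intersection of $a-1$ members of $|\xi|$. By Proposition \ref{numbers} and Lemma \ref{quadric}, it is $L\times Q^b$, with $\psi=\cO(1,1)$.

\medskip
We finish the orthogonal case in both situations. Let $\theta\in\{\xi,\eta\}$ be the class defining $\varphi$, and put $\theta'=\psi-\theta$. Then $\theta'$ is ample on a general fiber $F$ and has degree zero on the lines $L\times\{pt\}$. A general point of $\cK$ is joined to $F$ by a chain of at most two such lines. Families of lines are proper, so every point is joined to $F$ by a chain of their deformations. By (R2), $\theta'$ is nef.

Therefore $\cK$ is Fano by Proposition \ref{numbers}, and $\theta'$ defines a contraction $\cK\to B'$. The varieties $B$ and $B'$ have the Hilbert polynomials of the two factors of $Y$. The map $\cK\to B\times B'$ is finite and surjective, and its degree is $\xi^a\eta^b/2=1$. So it is an isomorphism. Thus $B$ is smooth and $B'\cong F$.
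\end{proof}

\noindent{\it Proof of Theorem \ref{main connected}.}
In the symplectic case, combine Proposition \ref{identify}, Lemma \ref{conic} and Theorem \ref{recognition}.

In the orthogonal case we argue as in \cite{HM02}. By Proposition \ref{identify}, $\tau$ is induced by a surjection $A\otimes A'\to D_x$, where $\dim A=a+1$ and $(A',q)$ is a quadratic space of dimension $b+2$. The tangent lines of $Y$ span
\[(S^2A\otimes\wedge^2A')\oplus(\wedge^2A\otimes S^2_0A'),\]
which is the kernel of the contraction $\wedge^2(A\otimes A')\to\wedge^2A$. Let $\mathfrak m$ be the symbol algebra of $D$ at $x$. By Proposition \ref{distribution} it has dimension $n$, and
\[[u\otimes w,u'\otimes w']=q(w,w')\,\beta(u\wedge u')\]
for a linear map $\beta$. Given $w''$, we can choose $w,w'$ orthogonal to $w''$ with $q(w,w')=1$. The Jacobi identity then shows that the image of $\beta$ is central. So $n\le\dim D_x+\binom{a+1}2$, which forces $D_x=A\otimes A'$. Now Theorem \ref{recognition} applies. \qed

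\section{Defective case}

In this section we prove that $\cK$ is connected when $a>b$. The discussion up to and including Lemma \ref{leaf} holds for all $a$ and $b$.

A covector $z\in T^*_xX$ defines a section of $\psi$. Let $J$ be the bundle of first jets of $\psi$, and let $\zeta$ be the hyperplane class of $\PP(T_x^*X)$. Let
\[\Sigma\subset\cK\times\PP(T^*_xX)\]
be the scheme of pairs $(\alpha,z)$ such that the first jet of $z$ vanishes at $\alpha$. Write $\Sigma_z\subset\cK$ for its reduced fiber over $z$.

The scheme $\Sigma$ is the zero scheme of a section of $J\otimes\zeta$, so each irreducible component $\Sigma'$ has dimension at least $n-2$. On the other hand, $\Sigma'$ maps finitely into the conormal variety of its image in $\PP(T_xX)$. So it has dimension $n-2$ and maps onto this conormal variety. Let $\Sigma'^\vee$ be its image in $\PP(T^*_xX)$, and call $d=\operatorname{codim}\Sigma'^\vee-1$ the \emph{defect} of $\Sigma'$. By biduality, $\tau$ maps the fiber of $\Sigma'$ over a general $z\in\Sigma'^\vee$ onto a linear space $\PP^d$. Since $\Sigma$ has the expected dimension, for any divisor class $\theta$ we have
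\begin{equation}\label{polar}
I_s(\theta):=\int_\cK c_{p-s}(J)\,\theta^s=\int_{[\Sigma]}\theta^s\,\zeta^{n-2-s}.
\end{equation}
Components of defect greater than $s$ do not contribute to this number.

The next lemma uses the symplectic form $\Omega$ of $T^*X$, in the spirit of the study of symplectic contractions in \cite{CMS} and \cite{Wi}. A \emph{lifted line} is the curve in $T^*X$ given by a free line $f:\PP^1\to X$ and a non-zero section of $f^*T^*X$.

\begin{lemma}\label{leaf}
Let $\Sigma'$ be a component of defect $d$, and let $z\in\Sigma'^\vee$ be general. Then $\tau$ maps the whole of $\Sigma_z$ isomorphically onto $\PP^d$.
\end{lemma}

\begin{proof}
Let $f$ be the line corresponding to $\alpha$, with $f(0)=x$. The image of the differential of $f\mapsto f'(0)$ is the fiber at $0$ of the positive part of $f^*TX$. So $(\alpha,z)\in\Sigma$ if and only if $z$ extends to a section of $f^*T^*X$, and this extension is unique. Thus $\Sigma_z$ is the space of lifted lines through $z$.

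As $x$ varies, $\Sigma'$ gives an irreducible family of lifted lines. They sweep out a variety $Z\subset T^*X$ of codimension $d+1$, and $z$ is a general point of $Z$.

Let $G:T\times\PP^1\to T^*X$ be any local family of lifted lines such that $G_0=G(\cdot,0)$ is a submersion onto an open subset of the smooth locus of $Z$. A holomorphic $2$-form on $T\times\PP^1$ is pulled back from $T$. Hence
\begin{equation}\label{form}
G^*\Omega=\mathrm{pr}_T^*\,G_0^*\Omega .
\end{equation}
In particular, the tangent vectors of these curves at $0$ are $\Omega$-orthogonal to $TZ$. For the family defining $Z$, these vectors at $z$ lie in $T_zZ$, and their projections span a subspace of $T_xX$ of dimension $d+1$. So $(T_zZ)^\perp\subset T_zZ$. Thus the kernel of $\Omega|_Z$ is a foliation of rank $d+1$ near $z$, and the curves of this family are tangent to it.

Let $\Phi$ be a component of the fiber of $\Sigma'$ over $z$, and let $W$ be the union of the corresponding lifted lines. It is an irreducible projective variety of dimension $d+1$. Each of these curves passes through $z$ only once. So the germ of $W$ at $z$ is the germ of the leaf. In particular $W$ is smooth at $z$, and $T_zW$ injects into $T_xX$.

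We claim that every lifted line through $z$ lies in $W$. Since $z$ is general, a general member of any component of $\Sigma_z$ belongs to a family $G$ as above. Let $T'\subset T$ be the preimage of the leaf, and let $I$ be the image under $dG$ of a tangent space of $T'\times\PP^1$. By \eqref{form}, the image of $dG$ lies between $I$ and $I^\perp$, and $G^*\Omega$ has rank $2n-2(d+1)$. Hence $\dim I\le d+1$. As $T'\times\{0\}$ already submerges onto the leaf, the constant rank theorem shows that a neighborhood of it in $T'\times\PP^1$ maps into the leaf. This proves the claim.

Let $\widetilde W$ be the blow-up at $z$ of the normalization of $W$, with exceptional divisor $E\cong\PP^d$. The universal $\PP^1$-bundle over the normalization of $\Phi$ maps finitely onto $\widetilde W$. The divisor $H-E$ pulls back to $\pi^*\psi$, so it is semiample (\cite[(1.20)]{F1}). It defines a fibration $g:\widetilde W\to B$ onto a normal variety of dimension $d$, and $g$ contracts the strict transforms of all lifted lines through $z$.

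The general fiber of $g$ is irreducible, so it is one of these curves and meets $E$ once. The finite map $E\to B$ is therefore an isomorphism, and $g$ is smooth along $E$. So only one lifted line through $z$ has a given tangent direction. Thus $\tau:\Sigma_z\to\PP^d$ is bijective, and hence an isomorphism.
\end{proof}

When $\tau$ is an embedding, the following lemma is due to Ein (\cite{E}); see also \cite{BFS}.

\begin{lemma}\label{ein}
Let $\cK'$ be a connected component of $\cK$. Let $d$ be the least defect of a component of $\Sigma$ over $\cK'$, and assume that $d\ge1$. Let $\Sigma'$ run over these components, and let $z\in\Sigma'^\vee$ be general. Then the lines in the spaces $\Sigma_z$ all have the same numerical class $\ell$, lines of this class cover $\cK'$, and
\[-K_{\cK'}\cdot\ell=\frac{p+d}2+1 .\]
\end{lemma}

\begin{proof}
First let $\Sigma'^\vee$ be maximal under inclusion, and let $d'$ be the defect of $\Sigma'$. Put $\Phi=\Sigma_z\cong\PP^{d'}$. We show that its lines have anticanonical degree $\frac{p+d'}2+1$. This is clear if $d'=p$, so let $d'<p$.

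Choose covectors $z_0,\dots,z_{d'}$ which restrict to a basis of linear forms on $\Phi$. They define a submersive retraction $\rho$ of a neighborhood of $\Phi$ onto $\Phi$, with $\psi=\rho^*\cO(1)$. Suppose that $\alpha$ is a critical point of $z$ on a fiber of $\rho$. Then $z-\sum t_iz_i$ is singular at $\alpha$ for a unique $t$, which tends to $0$ as $\alpha$ tends to $\Phi$. The affine space $z+\langle z_0,\dots,z_{d'}\rangle$ meets the cone over $\Sigma'^\vee$ transversally in the isolated point $z$. By maximality, $t=0$ and $\alpha\in\Phi$ whenever $\alpha$ is near $\Phi$.

So on the fibers of $\rho$ the section $z$ has isolated critical points, lying on $\Phi$, with constant Milnor number $m\ge1$. A point $v$ of the punctured cone $\CC^{d'+1}\setminus\{0\}$ over $\Phi$ trivializes $\psi$ on the corresponding fiber. This turns $z$ into a germ of a function $z_v$, and $z_{cv}=c\,z_v$.

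Since $m$ is constant, the cohomology groups of the Milnor fibers form a local system on $\CC^{d'+1}\setminus\{0\}$ (cf.\ \cite{LR}). Its monodromy along the circle $|c|=1$ is the inverse of the Milnor monodromy. This circle is contractible because $d'\ge1$, so the Milnor monodromy acts trivially. By A'Campo's theorem (\cite{A}), its Lefschetz number $1+(-1)^{p-d'-1}m$ is zero. Hence $m=1$. The Hessian of $z$ therefore gives an isomorphism $N_\Phi\cong N_\Phi^*(1)$ for the normal bundle. So $c_1(N_\Phi)=\frac{p-d'}2$, and the formula for the degree follows.

Now let $\Sigma'$ be arbitrary. Then $\Sigma'^\vee$ lies in a maximal one. By specialization, $\Sigma_z$ contains a line numerically equivalent to one of the lines just considered. As $\Sigma_z$ is a projective space, all its lines have this class. Thus every line in question has anticanonical degree at least $\frac{p+3}2$.

The lines coming from the component of $\Sigma$ which dominates $\cK'$ deform to cover $\cK'$. Compare this family with any other one at a point lying on a member of both. By (R2), the two loci through this point have dimension at least $\frac{p+1}2$. So they share a curve, and the two numerical classes are equal. In particular, all the maximal components have the same defect, which must be $d$.
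\end{proof}

\begin{proposition}\label{defective}
If $a>b$, then $\cK$ is connected.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that $\eta$ is nef. A hyperplane tangent to $Y$ contains a fiber $\PP^a$, and it is tangent along a linear subspace of this fiber of dimension at least $a-b$. So on $Y$ we have $I_s(\psi)=0$ for $s<a-b$ and $I_s(\eta)=0$ for $s\ge1$. By Proposition \ref{numbers}, the same holds on $\cK$.

If $s$ is the least defect of a component of $\Sigma$, then $I_s(\psi)>0$. So Lemma \ref{ein} applies to each $\cK'$, with some $d\ge a-b$. By \eqref{adjoint},
\[\eta\cdot\ell=-\frac{d-(a-b)}{2(a+1-b)} .\]
If $d=a-b$, then $-K_{\cK'}\cdot\ell=a+1$, and $\eta$ is nef on $\cK'$ by (R3).

Suppose that larger values of $d$ occur, and let $s$ be the least of them. We compute $I_s(\eta)$ by \eqref{polar}. A component with $d=a-b$ contributes zero, because the corresponding cycles of dimension $s$ are covered by curves on which the nef class $\eta$ vanishes. A component with $d>s$ contributes zero. Each component with $d=s$ contributes a positive multiple of the same non-zero number $(\eta\cdot\ell)^s$. This contradicts $I_s(\eta)=0$.

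\medskip\noindent{\bf Step 2.} Let $B_i$ be the images of the components under the contractions defined by $\eta$. By (R6), $\dim B_i\le b$. The general fiber is $\PP^a$ if $\dim B_i=b$, and it is $Q^{a+1}$ if $\dim B_i=b-1$. We show that the second case does not occur.

Let $V\subset\cK$ be the intersection of $b-1$ general members of $|\nu\eta|$, where $\nu$ is large. It is a disjoint union of $\PP^a$-bundles over curves and of quadrics $Q^{a+1}$. The top Chern class of the jet bundle of $(V,\psi)$ is zero on the former, since $a\ge2$, and it has degree two on each quadric. Its total degree can be computed on $Y$, where it is zero. So there are no quadrics.

\medskip\noindent{\bf Step 3.} If only one $B_i$ has dimension $b$, Lemma \ref{genus} finishes the proof. Otherwise, compare the two leading coefficients of the Hilbert polynomials. We must be in the orthogonal case, and exactly two of the $B_i$ have dimension $b$. Both have degree one, and their sectional genera are $0$ and $1$. The first is $\PP^b$. The corresponding component of $\cK$ is invariant, because no other component has the same polynomial $\chi(j\eta)$. Lemma \ref{conic} gives
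\[(a+1)(b+2)+\binom{a+1}2=n\le a(b+1)+\binom{b+2}2,\]
which is false for $a>b$.
\end{proof}

\section{Non-defective case}

In this section $a\le b$. We begin with the cases which need no assumption on $H$.

\begin{proposition}\label{unbalanced}
The space $\cK$ is connected in each of the following cases:
\begin{enumerate}
\item $b=a+1$;
\item $S$ is symplectic and $b\ge2a+3$;
\item $S$ is orthogonal and $b\ge2a+4$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) every component is Fano, and $\chi(\cO_\cK)=1$.

In cases (2) and (3), a curve $C$ with $\xi\cdot C<0$ has $-K_\cK\cdot C\ge2b-a-1>p+1$ by \eqref{adjoint}. By the cone theorem, $K_\cK+b\psi$ is nef, and so is $\xi$. Let $B_i$ be the images of the components under $\xi$. We check the hypothesis of Lemma \ref{genus}.

In case (2), $\xi^p=1$, so exactly one $B_i$ has dimension $p$. By (R6) the others have dimension at most $p-b+1\le p-2$.

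In case (3), $\xi^{a+1}\psi^{b-1}=0$, so $\dim B_i\le a$. If $\dim B_i=a$, the general fiber is a quadric. Since $\xi^a\psi^b=2$, this happens exactly once. If $\dim B_i=a-1$, the general fiber is a del Pezzo manifold of dimension $b+1\ge7$. Its degree $\delta$ is at most four (\cite{F3}), and $\chi(\psi)=\delta+b$. So it has $\disc=4b+4-b\delta>0$.

Let $V\subset\cK$ be the intersection of $a-1$ general members of $|\nu\xi|$, where $\nu$ is large. It consists of a quadric fibration over a curve, together with at least one such del Pezzo manifold for each $B_i$ of dimension $a-1$. Computing on $Y$, we get $\disc(V)=0$. By Lemma \ref{quadric}, no del Pezzo manifold occurs.
\end{proof}

For the rest of the section $H$ is very ample. Then a line is determined by a point and a direction, and the summands of its normal bundle have degree at most one. So $\tau$ is an embedding.

\begin{proposition}\label{secant}
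In the symplectic case $\cK$ is connected.
\end{proposition}

\begin{proof}
Map $\cK$ to $\PP^{2p}$ by $2p+1$ general linear forms. This map is an immersion with finitely many double points. By the double point formula (\cite[Section 9.3]{Fu}) and Proposition \ref{numbers}, their number is the same as for $Y$. Two general points of $Y$ lie on a conic in $Y$, so the secant variety of $Y$ has dimension at most $2p$. Hence the number is zero. But the images of two different components of $\cK$ would meet in $\PP^{2p}$.
\end{proof}

In the orthogonal case the secant variety has the expected dimension. We use instead the divisor in $T^*X$ formed by the dual varieties of the varieties of minimal rational tangents, which is studied in \cite{HLS}.

\begin{proposition}\label{cotangent}
In the orthogonal case with $b\ge a+2$, the space $\cK$ is connected.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that exactly one component $\cK_1$ of $\cK$ has a hypersurface as its dual variety, and that this hypersurface is smooth in codimension one.

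Regard a hyperplane section of $Y\subset\PP(A\otimes A')$ as a linear map $z:A\to A'$. It is singular at $u\otimes w$ if and only if $z(u)\in\CC w$ and $z^t(w)=0$. So the dual variety of $Y$ is given by $\det(z^tz)=0$. The non-injective maps have codimension $b-a+2\ge4$. On the injective maps, $z\mapsto z^tz$ is a submersion to the space of symmetric matrices. Thus a general plane section of the dual variety of $Y$ is a smooth curve.

Let $\Gamma\subset\Sigma$ be the preimage of a general plane in $\PP(T_x^*X)$. It is the normalization of a reduced plane curve of degree $\int_\cK c_p(J)$, together with disjoint copies of $\PP^1$ coming from the components of defect one. By Proposition \ref{numbers}, this degree and $\chi(\cO_\Gamma)$ are the same as for $Y$. A singular point of the plane curve, or a copy of $\PP^1$, would make $\chi(\cO_\Gamma)$ larger. So the plane curve is smooth, and in particular irreducible.

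\medskip\noindent{\bf Step 2.} The component $\cK_1$ is invariant. Let $\cN$ be the space of lifts of the free lines in its family. Let $\cN_1\to\cN$ be the universal curve, with evaluation map $\epsilon:\cN_1\to T^*X$. The closure $E$ of the image is an irreducible divisor, and $\dim\cN=2n-2$. We claim that $E\cdot\gamma=-2$ for $\gamma\in\cN$.

The form $\epsilon^*\Omega$ is pulled back from $\cN$ and has generic rank $2n-2$. Hence $\epsilon$ is an immersion along the whole of a general $\gamma$. If $E$ is smooth along $\gamma$, then $T\gamma$ is the kernel of $\Omega|_E$. In that case $\Omega$ identifies $\cO(E)|_\gamma$ with $T^*\gamma$, and the claim follows.

Suppose instead that a general $\gamma$ meets the singular locus of $E$. Then some irreducible divisor $\mathcal S\subset\cN_1$ dominating $\cN$ maps into this locus, and $\dim\epsilon(\mathcal S)=2n-2$. By Step 1, $\epsilon(\mathcal S)$ does not dominate $X$. A general free line avoids any given subset of codimension two, so $\mathcal S$ lies over a divisor $\Delta\subset X$. It is a component of the preimage of $\Delta$.

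Let $(y,z)\in\epsilon(\mathcal S)$ be general. Then the fiber $E_y$ is a hypersurface, and $z$ is a general point of one of its components. Let $\cU\subset\PP(TX)$ be the closed variety of tangent directions of the lines of our family. The component of $E_y$ through $z$ is dual to a component $C$ of the fiber $\cU_y$, and the general point of $C$ is a free line. So $\cU\to X$ is smooth at the general point of $C$.

Let a general point of $X$ tend to $y$ along a curve. The conormal varieties of the fibers of $\cU$ tend to a cycle which is a sum of conormal varieties (\cite{Kl}). By the smoothness just noted, the conormal variety of $C$ occurs in it with multiplicity one. The image of this cycle in $\PP(T^*_yX)$ is the divisor defined by $E_y$. By biduality, no other summand maps onto the dual variety of $C$. So $E_y$ is reduced along the component through $z$, and $E$ is smooth at $(y,z)$. This contradiction proves the claim.

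\medskip\noindent{\bf Step 3.} The Picard group of $T^*X$ is generated by $H$. So $E$ has degree $-2$ on every lifted line, and it contains all of them. Suppose that $\cK_2$ is another component of $\cK$, and let $z$ be a general point of its dual variety. Then $z$ lies in $E_x$, which is the cone over the dual variety of $\cK_1$. So $\Sigma_z$ meets both $\cK_1$ and $\cK_2$. This contradicts Lemma \ref{leaf}.
\end{proof}

\noindent{\it Proof of Theorems \ref{main C} and \ref{main BD}.}
By Theorem \ref{main connected} it suffices to show that $\cK$ is connected.

In the symplectic case, the conditions $N\ge3k$, $N=3k-2$ and $2N<5k-3$ mean $a>b$, $b=a+1$ and $b\ge2a+3$. In the orthogonal case, the conditions $N\le3k$, $N=3k+2$ and $N\ge4k+4$ mean $a>b$, $b=a+1$ and $b\ge2a+4$. So both statements (2) follow from Propositions \ref{defective} and \ref{unbalanced}.

In the orthogonal case $N=3k+1$ means $a=b$. So the remaining cases of both statements (1) follow from Propositions \ref{secant} and \ref{cotangent}. \qed

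\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
A symplectomorphism identifies the hyperplane classes. So the hyperplane class of the submanifold is $H$, and $H$ is very ample. Thus the submanifold is $S$, embedded by a subsystem of the Pl\"ucker system $|H|$. \qed

\end{document}
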